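\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rid}{\rho_{\rm id}}

\begin{document}

\title{The parabolic algebra with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All isometric representations of the partial Weyl commutation relations on a separable Hilbert space are classified up to unitary equivalence. Apart from the multiplicity of the unitary summand, a complete invariant is a pair $(A,B)$, where $A$ is a positive contraction and $B$ is a self-adjoint operator, and every such pair occurs. This removes the hypothesis of strong irreducibility from a theorem of Kastis and Power. The invariant subspaces of all ampliations of the parabolic algebra $\A_p$ are determined, and in multiplicity $n$ they form a closed ball of dimension $2n^2$. Every representation of finite multiplicity is similar to a unique direct sum of strongly irreducible ones. Also, a distance formula is obtained for $\A_p$, and this algebra is shown not to be hyperreflexive.
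\end{abstract}

\maketitle

\section{Introduction}

For real $\lambda$ and $\mu$ consider the unitaries
\[
M_\lambda f(x)=e^{i\lambda x}f(x),\qquad D_\mu f(x)=f(x-\mu)
\]
on $L^2(\bR)$. Those with $\lambda,\mu\geq0$ generate a weak$^*$-closed algebra, the \emph{parabolic algebra} $\A_p$. Katavolos and Power \cite{kat-pow} proved that $\A_p$ is reflexive and identified its invariant subspace lattice $\Lat\A_p$ with a closed disc. Restricting the generators to an invariant subspace gives an example of an \emph{isometric representation} of the Weyl commutation relations (WCR). This means a pair $\rho=(U,V)$ of strongly continuous semigroups of isometries on a separable Hilbert space such that
\[
U_\lambda V_\mu=e^{i\lambda\mu}V_\mu U_\lambda,\qquad \lambda,\mu\geq0 .
\]

By the Stone--von Neumann theorem the minimal unitary dilation of $\rho$ is a direct sum of copies of $\rid=(M,D)$. We call the number of copies the \emph{multiplicity} of $\rho$. Kastis and Power \cite{kas-pow} drew attention to the problem of classifying isometric representations, and solved it in multiplicity one. They call these representations \emph{strongly irreducible}, and their Theorem 4.1 shows that the equivalence classes correspond to the nonzero members of $\Lat\A_p$. For related work in which one of the two families is a unitary group see J{\o}rgensen and Muhly \cite{jor-muh} and Sundar \cite{sun}.

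In Theorem \ref{t:main} we solve the classification problem with no assumption on multiplicity or irreducibility. Every isometric representation is the direct sum of a multiple of $\rid$ and an explicit model $\pi_{A,B}$. Here $0\leq A\leq I$, the operator $B$ is self-adjoint and possibly unbounded, and the pair $(A,B)$ is unique up to unitary equivalence. There is no relation between $A$ and $B$. The scalar pairs, together with $\rid$, give the list in \cite{kas-pow}. Beyond this list there are irreducible representations of every multiplicity, as well as factor representations of types II and III.

The starting point is the idea of Berger, Coburn and Lebow \cite{bcl} of analysing commuting isometries through the Wold decomposition of their product. Ball and Sau \cite{bal-sau} have adapted this to $q$-commuting isometries. Closest to our setting is the work of Bhattacharyya, Rastogi, Sinha and Vijaya Kumar \cite{brsk}, who describe the factorisations of a shift semigroup of finite multiplicity into \emph{commuting} semigroups, also in terms of self-adjoint operators and positive contractions. For the Weyl relations one meets a cocycle of inner functions, as in \cite{kat-pow}, in place of a semigroup. In infinite multiplicity such a cocycle has no evident generator, and the main step is to construct one.

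In Sections \ref{s:lattice} and \ref{s:similarity} we determine the invariant subspaces of all the ampliations of $\A_p$. For finite $n$ the lattice $\Lat(\A_p\otimes I_n)$ is homeomorphic to a closed ball of dimension $2n^2$, and its members are the sums
\[
K_1\otimes c_1+\dots+K_n\otimes c_n,\qquad K_j\in\Lat\A_p,
\]
where $c_1,\dots,c_n$ is a basis of $\bC^n$, not necessarily orthogonal. This classifies the representations of finite multiplicity up to similarity.

Four open problems on $\A_p$ are posed in \cite{kas-pow}, and Qin \cite{qin} has recently settled the fourth by showing that $\A_p$ has no zero divisors. The third asks for a variant of Arveson's distance formula, with a view to hyperreflexivity. In the last section we show that the subspaces displayed above give an exact distance formula, while those with $n=1$ do not give the distance even up to a constant.

\section{The model representations}\label{s:model}

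We begin with notation and some standard facts. All Hilbert spaces are separable. Write $L^2(\E)=L^2(\bR)\otimes\E$ and $H^2(\E)=H^2(\bR)\otimes\E$. Elements of $H^2(\E)$ are also viewed as analytic functions of $z=x+iy$ for $y>0$. Operators on $L^2(\bR)$ or on $\E$ are identified with their ampliations to $L^2(\E)$, and bounded operator functions with their multiplication operators. A semigroup of isometries is \emph{pure} if its ranges have zero intersection. We use the following results (see \cite{coo}, \cite{ree-sim}, \cite{nag-foi}).

\begin{itemize}
\item[(F1)] An isometric representation consisting of unitaries is unitarily equivalent to a multiple $\rid^{(m)}$ of $\rid$. A bounded operator $L^2(\E)\to L^2(\E')$ which intertwines all the $M_\lambda$ and $D_\mu$ is a constant operator $C:\E\to\E'$.
\item[(F2)] A pure strongly continuous semigroup of isometries is unitarily equivalent to $\{M_t:t\geq0\}$ acting on some $H^2(\E)$.
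\item[(F3)] A bounded operator $X:H^2(\E)\to H^2(\E')$ which intertwines the semigroups $\{M_t\}$ is multiplication by a bounded analytic function of the same norm. The function has isometric boundary values almost everywhere if $X$ is isometric, and it is constant if $X^*$ also intertwines the semigroups.
\end{itemize}

The \emph{diagonal semigroup} of an isometric representation is
\begin{equation}\label{e:diag}
W_t=e^{-it^2/2}U_tV_t=e^{it^2/2}V_tU_t,\qquad t\geq0 .
\end{equation}
The WCR show that this is a strongly continuous semigroup of isometries, with
\begin{equation}\label{e:diagrel}
U_sW_t=e^{ist}W_tU_s,\qquad V_sW_t=e^{-ist}W_tV_s .
\end{equation}
For multiples of $\rid$ it extends to the unitary group $\widetilde W_t=e^{-it^2/2}M_tD_t$.

Let $Q$ be multiplication by $x$ and let $P=-i\,d/dx$, so that $M_t=e^{itQ}$ and $D_t=e^{-itP}$. The Fourier multiplier $R=e^{iP^2/2}$ maps $H^2(\E)$ onto itself, and on taking Fourier transforms one finds that
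\begin{equation}\label{e:R}
RM_tR^*=Z_t:=e^{it^2/2}M_tD_{-t},\qquad RD_tR^*=D_t,\qquad R\widetilde W_tR^*=M_t .
\end{equation}

An \emph{admissible pair} on $\E$ consists of an operator $A$ with $0\leq A\leq I$ and a possibly unbounded self-adjoint operator $B$. Given such a pair put $A(s)=e^{isB}Ae^{-isB}$ and consider the equation
\begin{equation}\label{e:volterra}
\Gamma_t(z)=I+i\int_0^t(z-s)\Gamma_s(z)A(s)\,ds,\qquad t\in\bR,\ z\in\bC,
\end{equation}
where the integral is taken in the strong sense. Since $A(s)$ is bounded and strongly continuous, successive approximation gives a unique solution which is norm continuous in $t$. It is entire in $z$. It is also invertible, its inverse being the solution of $X'=-i(z-t)A(t)X$, $X(0)=I$. We call
\[
\Psi_t(z)=\Gamma_t(z)e^{itB}
\]
the \emph{cocycle of the pair} $(A,B)$.

\begin{lemma}\label{l:cocycle}
(i) $\Psi_t(x)$ is unitary for real $x$, and
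\begin{equation}\label{e:cocycle}
\Psi_{s+t}(z)=\Psi_s(z)\Psi_t(z-s)
\end{equation}
for all real $s,t$.

(ii) If $\alpha I\leq A\leq\beta I$ then $\|\Psi_t(z)\|\leq e^{-\alpha ty}$ and $\|\Psi_t(z)^{-1}\|\leq e^{\beta ty}$ for $t,y\geq0$.

(iii) The pair is recovered from its cocycle by the strong limits
\[
e^{itB}=\lim_{k\to\infty}\Psi_{t/k}(0)^k,\qquad A=\lim_{t\downarrow0}\frac{\Psi_t(1)e^{-itB}-I}{it}.
\]
\end{lemma}

\begin{proof}
For $\xi\in\E$ the function $v(t)=\Gamma_t(z)^*\xi$ satisfies $v'=-i(\bar z-t)A(t)v$, so that
\[
\frac{d}{dt}\|v\|^2=-2y\langle A(t)v,v\rangle .
\]
As $\Gamma_t(z)$ is invertible, this gives (ii) and the unitarity in (i). As functions of $t$, both $\Gamma_{s+t}(z)$ and $\Gamma_s(z)e^{isB}\Gamma_t(z-s)e^{-isB}$ solve
\[
X'=i(z-s-t)XA(s+t),\qquad X(0)=\Gamma_s(z).
\]
They are therefore equal, and this is \eqref{e:cocycle}. From \eqref{e:volterra} we have $\|\Psi_t(0)-e^{itB}\|\leq t^2/2$, and hence $\|\Psi_{t/k}(0)^k-e^{itB}\|\leq t^2/(2k)$. The formula for $A$ follows from \eqref{e:volterra} with $z=1$.
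\end{proof}

Define the strongly continuous unitary function $Y(x)=\Psi_{-x}(0)$. By \eqref{e:cocycle},
\begin{equation}\label{e:cobound}
\Psi_t(x)=Y(x)^*Y(x-t),\qquad Y(0)=I .
\end{equation}
When $B$ is bounded, $Y$ solves the differential equation
\begin{equation}\label{e:LZ}
Y'(x)=-iY(x)(xA+B).
\end{equation}
The unitary groups $U_t=Y^*Z_tY$ and $V_t=Y^*D_tY$ satisfy the WCR, by \eqref{e:R}, and they are given by
\begin{equation}\label{e:model}
\begin{split}
(U_tf)(x)&=e^{itx+it^2/2}\,\Psi_t(x+t)^{-1}f(x+t),\\
(V_tf)(x)&=\Psi_t(x)f(x-t).
\end{split}
\end{equation}
For $t\geq0$ both multipliers are analytic and contractive in the upper half-plane, by Lemma \ref{l:cocycle}(ii). Thus \eqref{e:model} restricts to an isometric representation on $H^2(\E)$, with diagonal semigroup $\{M_t\}$. This is the model $\pi_{A,B}$. It is unitarily equivalent to the restriction of $(M,D)$ to the invariant subspace
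\[
K(A,B)=R^*YH^2(\E).
\]
The subspaces $\widetilde W_tK(A,B)=R^*YM_tH^2(\E)$, $t\in\bR$, have zero intersection and dense union. In particular $\pi_{A,B}$ has multiplicity $\dim\E$.

Let us identify the scalar case. For $0\leq a\leq1$ and $b\in\bR$ we have $Y(x)=e^{-i(ax^2/2+bx)}$. On the Schwartz space $YPY^*=P+aQ+b$ and $R^*QR=Q-P$. Since $H^2(\bR)$ is the positive spectral subspace of $P$, it follows that $K(a,b)$ is the positive spectral subspace of
\[
(1-a)P+aQ+b .
\]
So $K(1,b)=L^2[-b,\infty)$, while for $a<1$
\[
K(a,b)=e^{i\lambda x-isx^2/2}H^2(\bR),\qquad s=\frac a{1-a},\quad\lambda=\frac{-b}{1-a}.
\]
These are the proper invariant subspaces found in \cite{kat-pow}. We see also that $K(a,b)$ increases with $b$ and that
\begin{equation}\label{e:shift}
M_\lambda D_\mu K(a,b)=K(a,\,b-(1-a)\lambda-a\mu),\qquad\lambda,\mu\in\bR .
\end{equation}

\section{Classification of isometric representations}\label{s:classification}

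Write $W^*(A,B)$ for the von Neumann algebra generated by $A$ and the unitaries $e^{itB}$.

\begin{thm}\label{t:main}
Every isometric representation of the Weyl commutation relations is unitarily equivalent to
\[
\rid^{(m)}\oplus\pi_{A,B}
\]
for some $m\in\{0,1,\dots,\infty\}$ and some admissible pair $(A,B)$ on a Hilbert space $\E$, possibly zero. The representations given by $(m,A,B)$ and $(m',A',B')$ are unitarily equivalent if and only if $m=m'$ and there is a unitary $C$ with $CAC^*=A'$ and $CBC^*=B'$.

Moreover, the von Neumann algebra generated by $\pi_{A,B}$ is $B(H^2(\bR))\,\overline\otimes\,W^*(A,B)$. In particular $\pi_{A,B}$ is irreducible if and only if the pair $(A,B)$ is irreducible.
\end{thm}

The Wold decomposition of the diagonal semigroup reduces the theorem to the next proposition. The point of its proof is that an inner divisor of $e^{itz}$ is, for small $t$, an affine function of $z$ up to an error of order $t^2$. The constant term leads to $B$ and the linear term to $A$. The construction of $B$ is an instance of the noncommutative sewing argument of \cite{fpm}, and we give the details.

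\begin{prop}\label{p:generator}
Let $\Psi_t,\Xi_t$, for $t\geq0$, be contractive analytic $B(\E)$-valued functions on the upper half-plane, with isometric boundary values, such that
\[
\Xi_t(z)\Psi_t(z)=e^{itz}I .
\]
Suppose that \eqref{e:cocycle} holds for $s,t\geq0$ and that $\Psi_t(i)\to I$ strongly as $t\downarrow0$. Then $\Psi$ is the cocycle of an admissible pair.
\end{prop}

\begin{proof}
\emph{Step 1: analytic continuation.} For almost every $x$ we have $\Psi_t(x)=e^{itx}\Xi_t(x)^*$, and so $\Psi_t(x)$ is unitary. Define $\Psi_t(z)=e^{itz}\Xi_t(\bar z)^*$ for $y<0$. Each matrix coefficient of $\Psi_t$ is now bounded near the real axis and has the same boundary values from both sides, almost everywhere. By Morera's theorem $\Psi_t$ is entire. It is unitary at every real point, by continuity, and $\|\Psi_t(z)\|\leq\max(1,e^{-ty})$. Cauchy's estimates on circles of radius $1/t$ give
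\begin{equation}\label{e:cauchy}
\|\Psi_t'(z)\|\leq3t,\qquad\|\Psi_t''(z)\|\leq6t^2,\qquad y\geq0 .
\end{equation}

\emph{Step 2: the operator $B$.} Put $g(t)=\Psi_t(0)$. By \eqref{e:cocycle} and \eqref{e:cauchy},
\[
\|g(s+t)-g(s)g(t)\|=\|\Psi_t(-s)-\Psi_t(0)\|\leq3st .
\]
For a partition $\tau$ of $[0,t]$ into consecutive intervals of lengths $t_1,\dots,t_k$, let $g(\tau)=g(t_1)\cdots g(t_k)$. The factors are unitary, so induction gives
\[
\|g(t)-g(\tau)\|\leq3\sum_{j<l}t_jt_l\leq\tfrac32t^2 .
\]
Applying this to each interval of $\tau$ shows that for any refinement $\tau'$,
\[
\|g(\tau)-g(\tau')\|\leq\tfrac32\sum_jt_j^2\leq\tfrac32\,t\max_jt_j .
\]
Hence $g(\tau)$ converges in norm to a unitary $G_t$ as the mesh tends to zero, and $\|g(t)-G_t\|\leq\frac32t^2$. Concatenation of partitions gives $G_{s+t}=G_sG_t$. Also $\|g(t)-\Psi_t(i)\|\leq3t$, and so $G_t\to I$ strongly as $t\downarrow0$. By Stone's theorem $G_t=e^{itB}$ for a self-adjoint operator $B$, and we have
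\begin{equation}\label{e:B}
\|\Psi_t(0)-e^{itB}\|\leq\tfrac32t^2 .
\end{equation}

\emph{Step 3: the operator $A$.} For $h>0$ let $A_h=(ih)^{-1}\Psi_h'(0)\Psi_h(0)^*$. Differentiating the identity $\Psi_h(x)\Psi_h(x)^*=I$ shows that $A_h$ is self-adjoint. For fixed $h$,
\[
\Psi_h(iy)\Psi_h(0)^*=I-hyA_h+O(y^2).
\]
For a unit vector $\xi$ and $y>0$ the hypotheses give
\[
e^{-hy}\leq\|\Psi_h(iy)\Psi_h(0)^*\xi\|\leq1 .
\]
Comparing the terms of first order in $y$ we obtain $0\leq A_h\leq I$. Choose $h_k\downarrow0$ such that $A_{h_k}$ converges in the weak operator topology, and let $A$ be the limit. The pair $(A,B)$ is admissible.

\emph{Step 4: the integral equation.} By Taylor's theorem and \eqref{e:cauchy}, for real $u$,
\[
\|\Psi_h(u)-(I+ihuA_h)\Psi_h(0)\|\leq3h^2u^2 .
\]
Together with \eqref{e:B} this gives $\Psi_h(u)e^{-ihB}=I+ihuA_h+O(h^2)$ in norm, uniformly for $u$ in bounded sets. Fix $x\in\bR$ and put $\Gamma_t=\Psi_t(x)e^{-itB}$. Then
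\begin{align*}
\Gamma_{t+h}-\Gamma_t&=\Psi_t(x)\big(\Psi_h(x-t)e^{-ihB}-I\big)e^{-itB}\\
&=ih(x-t)\,\Gamma_t\,e^{itB}A_he^{-itB}+O(h^2),
\end{align*}
uniformly for $t$ in bounded subsets of $[0,\infty)$. Thus $\Gamma_t$ is locally Lipschitz in norm, and each function $\langle\Gamma_t\xi,\eta\rangle$ is the integral of its derivative. Wherever this derivative exists it can be computed along the sequence $(h_k)$, and so it equals $i(x-t)\langle\Gamma_tA(t)\xi,\eta\rangle$. Therefore $\Gamma_t$ solves \eqref{e:volterra} with $z=x$. By uniqueness $\Psi_t$ agrees with the cocycle of $(A,B)$ on the real axis, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $(U,V)$ act on $\cH$ and let $\cH_u=\bigcap_tW_t\cH$. By \eqref{e:diagrel} this subspace is invariant for both semigroups. Since $W_t\cH_u=\cH_u$, it follows from \eqref{e:diag} that $U_t\cH_u=V_t\cH_u=\cH_u$. Thus $\cH_u$ is reducing, and by (F1) the corresponding summand is $\rid^{(m)}$ for some $m$. Any unitary equivalence respects this decomposition. So, using (F2), we may suppose that $\cH=H^2(\E)$ and $W_t=M_t$.

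The translations $D_t$ are unitary on $H^2(\E)$. By \eqref{e:diagrel} the isometries
\[
\Psi_t=V_tD_{-t},\qquad\Xi_t=e^{it^2/2}D_tU_t
\]
commute with every $M_s$, $s\geq0$. By (F3) they are given by contractive analytic functions with isometric boundary values. We have
\[
\Xi_t\Psi_t=e^{it^2}D_tM_tD_{-t}=M_t,
\]
and the semigroup law for $V$ is \eqref{e:cocycle}. As $t\downarrow0$ we have $\Psi_tf\to f$ for all $f\in H^2(\E)$, and evaluation at $i$ shows that $\Psi_t(i)\to I$ strongly. By Proposition \ref{p:generator}, $V$ is the second semigroup of a model $\pi_{A,B}$. The first semigroups agree as well, because in both representations $U_t=e^{-it^2/2}V_t^*M_t$.

Now let $X:H^2(\E)\to H^2(\E')$ be a bounded operator such that $X$ and $X^*$ both intertwine the models $\pi_{A,B}$ and $\pi_{A',B'}$. They intertwine the diagonal semigroups, so $X$ is a constant $C$, by (F3). By \eqref{e:model}, $C$ intertwines the two cocycles, and Lemma \ref{l:cocycle}(iii) gives
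\[
CA=A'C,\qquad Ce^{itB}=e^{itB'}C,\quad t\in\bR .
\]
Conversely, if these relations hold then $C$ and $C^*$ intertwine the successive approximations for \eqref{e:volterra}, and hence the models. Taking $X$ unitary gives the criterion for equivalence. Taking the two pairs equal shows that the von Neumann algebra of $\pi_{A,B}$ has commutant $I\otimes W^*(A,B)'$, and the last assertions follow.
\end{proof}

The classification in \cite{kas-pow} is arranged according to whether each semigroup is unitary or pure, type $pp$ meaning that both are pure.

\begin{cor}\label{c:types}
(i) In $\pi_{A,B}$ the semigroup $V$ is unitary if and only if $A=0$, and $U$ is unitary if and only if $A=I$. If $\epsilon I\leq A\leq(1-\epsilon)I$ for some $\epsilon>0$ then $\pi_{A,B}$ has type $pp$.

(ii) There are irreducible representations of type $pp$ of every multiplicity $n\leq\infty$.

(iii) Every properly infinite von Neumann algebra on a separable Hilbert space is isomorphic to the von Neumann algebra of a representation of type $pp$.
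\end{cor}

\begin{proof}
By (F3), $V_t$ is unitary exactly when $\Psi_t(z)$ is constant in $z$, and $U_t$ is unitary exactly when $e^{-itz}\Psi_t(z)$ is constant. By \eqref{e:volterra} and Lemma \ref{l:cocycle}(iii) these conditions, for all $t$, are equivalent to $A=0$ and $A=I$ respectively. If $\epsilon I\leq A\leq(1-\epsilon)I$ then both multipliers in \eqref{e:model} are bounded by $e^{-\epsilon ty}$, so the ranges of $U_t$ and $V_t$ lie in $M_{\epsilon t}H^2(\E)$. This proves (i).

For (ii) take $A$ diagonal, with distinct entries in $[\frac13,\frac23]$, and let $B$ have ones on the two diagonals adjacent to the main one and zeros elsewhere. An algebra $\mathcal M$ as in (iii) is generated by a single contraction $T$, by Wogen's theorem \cite{wog}, and is isomorphic to $B(H^2(\bR))\,\overline\otimes\,\mathcal M$. Take $A=\frac12I+\frac14\operatorname{Re}T$ and $B=\operatorname{Im}T$.
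\end{proof}

For finite $n$ the irreducible pairs with spectrum of $A$ in $(0,1)$ form a nonempty open subset of $\bR^{2n^2}$, on which the projective unitary group acts freely. The corresponding equivalence classes therefore form a manifold of dimension $n^2+1$.

\begin{rem}
The proof of Proposition \ref{p:generator} also applies when \eqref{e:cocycle} is replaced by $\Psi_{s+t}=\Psi_s\Psi_t$. In Step 4 the factor $x-t$ becomes $x$, and the conclusion is that $\Psi_t(x)=e^{it(B+xA)}$. This describes the factorisations of a shift semigroup of any multiplicity into two commuting semigroups of isometries. The finite multiplicity case is in \cite{brsk}.
\end{rem}

\section{Invariant subspaces with multiplicity}\label{s:lattice}

The lattice $\Lat(\A_p\otimes I_\E)$ consists of the closed subspaces of $L^2(\E)$ that are invariant under $M_\lambda$ and $D_\mu$ for $\lambda,\mu\geq0$.

\begin{thm}\label{t:lattice}
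The members of $\Lat(\A_p\otimes I_\E)$ are the subspaces
\[
K=\{0\}\oplus K(A,B)\oplus L^2(\E_+),
\]
where $\E=\E_-\oplus\E_0\oplus\E_+$ and $(A,B)$ is an admissible pair on $\E_0$. The decomposition and the pair are uniquely determined by $K$.
\end{thm}

To deduce this from Theorem \ref{t:main} we need to extend intertwining operators. Call an invariant subspace $K$ \emph{full} if the increasing union of the spaces $\widetilde W_{-t}K$, $t\geq0$, is dense.

\begin{lemma}\label{l:extend}
Let $K\subseteq L^2(\E)$ and $K'\subseteq L^2(\E')$ be full invariant subspaces. A bounded operator $X:K\to K'$ which intertwines the restrictions of $(M,D)$ is the restriction of a unique constant operator $C:\E\to\E'$. If $X$ is invertible, or unitary, then so is $C$.
\end{lemma}

\begin{proof}
The operators $\widetilde W_{-t}X\widetilde W_t$, defined on $\widetilde W_{-t}K$, extend one another and have norm $\|X\|$. They determine a bounded operator on $L^2(\E)$, which is the only extension of $X$ intertwining the groups $\widetilde W$. By \eqref{e:diagrel} it intertwines $M_\lambda$ and $D_\mu$ for $\lambda,\mu\geq0$, and hence their inverses. So it is constant, by (F1). For the last statement apply the same argument to $X^{-1}$.
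\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
The listed subspaces are invariant. Let $K$ be any invariant subspace, and form the intersection and the closed span of the spaces $\widetilde W_tK$, $t\in\bR$. Both are invariant under the two semigroups and under the group $\widetilde W$. Since $M_{-t}$ and $D_{-t}$ are scalar multiples of $D_t\widetilde W_{-t}$ and $M_t\widetilde W_{-t}$, both are reducing. By (F1) they have the form $L^2(\E_+)$ and $L^2(\E_0\oplus\E_+)$, and this determines the decomposition of $\E$.

The subspace $K_0=K\ominus L^2(\E_+)$ is invariant and full in $L^2(\E_0)$, and its diagonal semigroup is pure. By Theorem \ref{t:main} and Lemma \ref{l:extend}, $K_0=CK(A_1,B_1)$ for an admissible pair $(A_1,B_1)$ and a constant unitary $C$. Thus $K_0=K(CA_1C^*,CB_1C^*)$.

If two pairs on $\E_0$ give the same subspace then their unitary functions satisfy $Y_1H^2(\E_0)=Y_2H^2(\E_0)$. By (F3), $Y_1^*Y_2$ is constant, and its value at $0$ is $I$. The pairs are then equal, by \eqref{e:cobound} and Lemma \ref{l:cocycle}(iii).
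\end{proof}

We give the lattice the strong operator topology of the orthogonal projections $P_K$. For $n=1$ the next result is the disc theorem of \cite{kat-pow}.

\begin{thm}\label{t:ball}
For finite $n$ the lattice $\Lat(\A_p\otimes I_n)$ is homeomorphic to the closed unit ball of $\bR^{2n^2}$.
\end{thm}

\begin{proof}
Let $\Omega$ be the set of pairs $(J,S)$ of Hermitian $n\times n$ matrices with $0\leq S\leq I-J^2$. This set is compact and has nonempty interior. It is convex, since $J\mapsto J^2$ is operator convex, and so it is homeomorphic to the ball.

Given $(J,S)\in\Omega$, let $\E_\pm=\ker(J\mp I)$ and let $\E_0$ be the orthogonal complement of $\E_-\oplus\E_+$. There is a unique admissible pair on $\E_0$ with
\[
J|_{\E_0}=\tanh B,\qquad S=(I-J^2)^{1/2}A(I-J^2)^{1/2},
\]
where $A$ is extended by zero. By Theorem \ref{t:lattice} we obtain a bijection $(J,S)\mapsto K$ from $\Omega$ to the lattice. As $\Omega$ is compact it suffices to prove that this map is continuous.

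Let $\Phi(u)=e^{-iuB}Ae^{iuB}$, extended by zero, and let $\Theta$ be the unitary solution of
\begin{equation}\label{e:theta}
\Theta(x)=I-i\int_0^xu\,\Theta(u)\Phi(u)\,du .
\end{equation}
On $\E_0$ we have $Y(x)=\Theta(x)e^{-ixB}$, and therefore
\[
RK=\Theta\N_J,\qquad\text{where }\ \N_J=\{0\}\oplus e^{-ixB}H^2(\E_0)\oplus L^2(\E_+).
\]
The projection onto $\N_J$ is the Fourier multiplier $\xi\mapsto\chi_{[-\tanh\xi,\,\infty)}(J)$. For all but finitely many $\xi$ this is continuous in $J$ at any given point. By dominated convergence $\N_J$ depends continuously on $J$.

Let $(J_k,S_k)\to(J,S)$, with associated $K_k,A_k,\Phi_k,\Theta_k$. It is enough to show that every such sequence has a subsequence along which $K_k\to K$. We may thus assume the following. There are orthonormal eigenbases $(e_j^k)$ for $J_k$, with eigenvalues $\tanh b_j^k$, such that $e_j^k\to e_j$ and $b_j^k\to b_j$ in $[-\infty,\infty]$. The matrices $A_k$ converge, and $\Phi_k\to\Phi_\infty$ weak$^*$ in $L^\infty$. Finally, by the Arzel\`a--Ascoli theorem, $\Theta_k\to\Theta_\infty$ locally uniformly. Then $\Theta_\infty$ is unitary and solves \eqref{e:theta} with coefficient $\Phi_\infty$. Since $S_k\to S$, the compression of $\lim A_k$ to $\E_0$ is $A$.

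We have
\[
\langle\Phi_k(u)e_j^k,e_l^k\rangle=e^{iu(b_j^k-b_l^k)}\langle A_ke_j^k,e_l^k\rangle,
\]
where the right side is read as zero if $b_j^k$ or $b_l^k$ is infinite. If $e_j$ and $e_l$ lie in different summands of $\E_-\oplus\E_0\oplus\E_+$ then this tends weak$^*$ to zero, by the Riemann--Lebesgue lemma. If both lie in $\E_0$ then it tends to $\langle\Phi(u)e_j,e_l\rangle$. So $\Phi_\infty$ is block diagonal and agrees with $\Phi$ on $\E_0$. By uniqueness in \eqref{e:theta}, $\Theta_\infty$ is block diagonal and agrees with $\Theta$ on $\E_0$. Hence
\[
RK_k=\Theta_k\N_{J_k}\to\Theta_\infty\N_J=\Theta\N_J=RK. \qedhere
\]
\end{proof}

\section{Similarity in finite multiplicity}\label{s:similarity}

Two isometric representations are \emph{similar} if a bounded invertible operator intertwines their respective semigroups. For an admissible pair on $\bC^n$ let
\[
B_0=\sum_aE_aBE_a,
\]
where the $E_a$ are the eigenprojections of $A$. Then $A$ and $B_0$ commute. Let $(a_j,b_j)$, $1\leq j\leq n$, be their joint eigenvalues, repeated according to multiplicity.

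\begin{thm}\label{t:split}
For each admissible pair on $\bC^n$ there is a basis $c_1,\dots,c_n$ such that
\[
K(A,B)=K(a_1,b_1)\otimes c_1+\dots+K(a_n,b_n)\otimes c_n .
\]
Consequently $\Lat(\A_p\otimes I_n)$ consists of the subspaces $\sum_jK_j\otimes c_j$, with $K_j\in\Lat\A_p$ and $(c_j)$ a basis. Every isometric representation of finite multiplicity is similar to a direct sum of strongly irreducible representations, and the summands are unique up to order and unitary equivalence.
\end{thm}

The proof rests on an asymptotic analysis of \eqref{e:LZ}. We combine formal diagonalisation, as in Wasow \cite{was}, with Levinson's integral equation method \cite{lev}. Bounds are needed on a whole half-plane, and we obtain them by integrating along horizontal lines. Put
\[
q(z)=i\big(\tfrac12z^2A+zB_0\big).
\]

\begin{lemma}\label{l:levinson}
For large $r$ the system $u'=i(zA+B)u$ has, on the half-plane $y>r$, a fundamental matrix $G(z)e^{q(z)}$ with $G$ and $G^{-1}$ bounded and analytic.
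\end{lemma}

\begin{proof}
We work in an orthonormal basis of joint eigenvectors for $A$ and $B_0$, and in the region $y>1$. For a constant matrix $S$ and $k\geq1$, the substitution $u=e^{S/z^k}v$ turns a system $u'=iH(z)u$ into
\[
v'=i\big(e^{-S/z^k}H(z)e^{S/z^k}+O(|z|^{-2})\big)v .
\]
Choose a skew-adjoint $S_1$ with $[A,S_1]=B_0-B$. The substitution given by $e^{S_1/z}$ replaces $zA+B$ by
\[
zA+B_0+z^{-1}H_1+O(|z|^{-2}),
\]
where $H_1=[B,S_1]+\frac12[[A,S_1],S_1]$ is Hermitian. Sort the entries $(j,l)$ of $H_1$ into three groups: those with $(a_j,b_j)=(a_l,b_l)$, those with $a_j=a_l$ and $b_j\neq b_l$, and those with $a_j\neq a_l$. This gives
\[
H_1=\Lambda-[B_0,S_2]-[A,S_3],
\]
where $\Lambda$ is Hermitian and commutes with $A$ and $B_0$, and $S_2$ commutes with $A$. The substitutions given by $e^{S_2/z}$ and $e^{S_3/z^2}$ leave $zA+B_0$ unchanged and add $[B_0,S_2]$ and $[A,S_3]$ to the coefficient of $z^{-1}$. The remaining term $z^{-1}\Lambda$ is removed by the substitution given by $z^{i\Lambda}$. Since $\Lambda$ is Hermitian, $\|z^{\pm i\Lambda}\|\leq e^{\pi\|\Lambda\|}$. Thus
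\[
L(z)=e^{S_1/z}e^{S_2/z}e^{S_3/z^2}z^{i\Lambda}
\]
and its inverse are bounded and analytic, and $u=Lv$ transforms the system to
\[
v'=(q'(z)+\Delta(z))v,
\]
with $\Delta$ analytic and $\|\Delta(z)\|\leq c|z|^{-2}$.

The matrix $Xe^q$ solves this system precisely when $X'=[q',X]+\Delta X$. Let $q_j$ be the diagonal entries of $q$ and let $q_{jl}=q_j-q_l$. Since $\operatorname{Re}q_j(z)=-y(a_jx+b_j)$, we have
\[
|e^{q_{jl}(z)-q_{jl}(z+t)}|=e^{(a_j-a_l)yt},\qquad t\in\bR .
\]
Set $\omega_{jl}=-\infty$ if $a_j\geq a_l$ and $\omega_{jl}=+\infty$ otherwise. For a bounded analytic matrix function $X$ on $y>r$ define
\[
(\J X)_{jl}(z)=\int_{\omega_{jl}}^0e^{q_{jl}(z)-q_{jl}(z+t)}(\Delta X)_{jl}(z+t)\,dt .
\]
The exponential has modulus at most one on the range of integration, and $\int_\bR|z+t|^{-2}dt=\pi/y$. So $\J X$ is analytic, and $\|\J X\|_\infty\leq\frac13\|X\|_\infty$ when $r$ is large. The equation $X=I+\J X$ then has a solution with $\|X-I\|_\infty\leq\frac12$. Differentiating along horizontal lines gives $X'=[q',X]+\Delta X$, and we take $G=LX$.
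\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
By \eqref{e:LZ}, $Y$ extends to an entire function and $Y^{-1}$ is a fundamental matrix for the system in the lemma. Hence $Ge^q=Y^{-1}C$ for a constant invertible matrix $C$. The formula $G=Y^{-1}Ce^{-q}$ extends $G$ to an entire function with
\[
G'=i(zA+B)G-iG(zA+B_0).
\]
On the real axis $Y$ and $e^q$ are unitary, so $G$ is bounded there. Gronwall's inequality on vertical segments now gives $\|G(z)\|\leq\|C\|e^{c'(1+|x|)}$ in the strip $0\leq y\leq r+1$. As $G$ is bounded on both edges, it is bounded in the strip, by the Phragm\'en--Lindel\"of principle. The same reasoning applies to $G^{-1}$. Thus $G$ and $G^{-1}$ are bounded in the upper half-plane, and
\[
YH^2(\bC^n)=YGH^2(\bC^n)=Ce^{-q}H^2(\bC^n).
\]
Applying $R^*$ gives $K(A,B)=CK(A,B_0)$. This is the first assertion, the $c_j$ being the images under $C$ of the joint eigenvectors. The description of the lattice and the existence of the similarity follow from Theorems \ref{t:lattice} and \ref{t:main}.

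For uniqueness, suppose that the restrictions to $\bigoplus_jK_j$ and $\bigoplus_lK_l'$ are similar, where the sums are finite and the summands are nonzero members of $\Lat\A_p$. Both sums are full. By Lemma \ref{l:extend} an invertible matrix $C$ carries one onto the other, and so $K_j\subseteq K_l'$ whenever $C_{lj}\neq0$. Nonzero terms in the expansions of $\det C$ and $\det C^{-1}$ provide permutations $\sigma,\tau$ with
\[
K_j\subseteq K'_{\sigma(j)}\subseteq K_{\tau\sigma(j)}\quad\text{for all }j.
\]
Since $\tau\sigma$ has finite order these inclusions are equalities.
\end{proof}

\begin{rem}
The division into types in \cite{kas-pow} does not extend to irreducible representations of multiplicity two. For
\[
A=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
the model $\pi_{A,B}$ is irreducible. It is similar to the restriction of $(M,D)$ to $H^2(\bR)\oplus L^2(\bR_+)$, and so each of its semigroups is neither unitary nor pure.
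\end{rem}

\begin{rem}
Theorem \ref{t:split} fails in infinite multiplicity, even if direct integrals are allowed. Take bases $c_k,d_k$ of $\bC^2$ consisting of unit vectors, with $\|c_k-d_k\|\to0$, and let
\[
K=\bigoplus_k\big(H^2(\bR)\otimes c_k+L^2(\bR_+)\otimes d_k\big).
\]
This subspace is full and its diagonal semigroup is pure. A direct integral of scalar models is a model $\pi_{A,B}$ in which $A$ commutes with $e^{itB}$. A similarity with such a model would give an invertible $C$ with $CK=K(A,B)$. Applying \eqref{e:shift} in each fibre we would have
\[
H^2(\bR)\otimes Cc_k\subseteq\bigcap_{\mu\geq0}D_\mu K(A,B)\subseteq L^2(\ker A).
\]
So $Cc_k\in\ker A$, and in the same way $Cd_k\in\ker(I-A)$. Then $Cc_k\perp Cd_k$ for all $k$, which is impossible since $C$ and $C^{-1}$ are bounded.
\end{rem}

\section{Distance formulae}\label{s:distance}

For $T\in B(L^2(\bR))$ and finite $n$ let
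\[
\beta_n(T)=\sup\{\|P_K^\perp(T\otimes I_n)P_K\|:K\in\Lat(\A_p\otimes I_n)\}.
\]
By Theorem \ref{t:split} the supremum is over the subspaces $\sum_jK_j\otimes c_j$. For a nest algebra the analogue of $\beta_1$ is equal to the distance, by Arveson's formula \cite{arv}. The algebra $\A_p$ would be \emph{hyperreflexive} if the distance to it were bounded by a constant multiple of $\beta_1$.

\begin{thm}\label{t:distance}
For every $T\in B(L^2(\bR))$,
\[
\dist(T,\A_p)=\sup_{n<\infty}\beta_n(T).
\]
However, $\A_p$ is not hyperreflexive.
\end{thm}

The first part is a standard duality argument followed by an approximation of admissible pairs by matrices. The second part adapts the use of functions of $z\bar w$ in counterexamples to Nehari's theorem on the bidisc; see Bakonyi and Timotin \cite{bak-tim} and also Ferguson \cite{fer}. The polynomials below are those used for triangular truncation in \cite{kas-pow}.

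\begin{proof}
Evidently $\beta_n(T)\leq\dist(T,\A_p)$. The distance is the supremum of $|\omega(T)|$ over weak$^*$-continuous functionals $\omega$ of norm one which annihilate $\A_p$. Write such a functional as $\omega(X)=\langle(X\otimes I)f,g\rangle$, with unit vectors $f,g\in L^2(\ell^2)$, and let $K$ be the closure of $(\A_p\otimes I)f$. Then $f\in K$ and $g\perp K$, so
\[
|\omega(T)|\leq\|P_K^\perp(T\otimes I)P_K\| .
\]
We must bound the right side by $\sup_n\beta_n(T)$. The two trivial summands in Theorem \ref{t:lattice} contribute nothing, so we may suppose that $K=K(A,B)$ for a pair on an infinite-dimensional space.

Choose an orthonormal basis whose span is a core for $B$, and let $E_k$ be the projection onto the span of its first $k$ vectors. Put $A_k=E_kAE_k$ and $B_k=E_kBE_k$. Then $B_k\to B$ on the core, so $e^{itB_k}\to e^{itB}$ strongly \cite[Theorems VIII.21 and VIII.25]{ree-sim}. Hence $A_k(s)\to A(s)$ strongly for each $s$. Dominated convergence in the successive approximations for \eqref{e:volterra} shows that the unitaries $Y_k(x)$ converge strongly to $Y(x)$. Therefore $K(A_k,B_k)\to K(A,B)$. Each $K(A_k,B_k)$ is the direct sum of a member of $\Lat(\A_p\otimes I_k)$ and copies of $H^2(\bR)$. The norm is lower semicontinuous for strong convergence, and the formula follows.

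For the second assertion recall the group $Z_t$ from \eqref{e:R}, and let
\[
p_N(w)=\sum_{k=1}^N\frac{w^k}k,\qquad T_N=p_N(Z_1).
\]
The partial sums of $\sum k^{-1}\sin k\theta$ are uniformly bounded, so $\|T_N-T_N^*\|\leq c$ with $c$ independent of $N$. By \eqref{e:shift}, $Z_1K(a,b)=K(a,b+2a-1)$. Thus each $K\in\Lat\A_p$ is invariant under $Z_1$ or $Z_1^*$, and hence under $T_N$ or $T_N^*$. It follows that $\beta_1(T_N)\leq c$.

Let $S\in\A_p$ and let $S_0$ be a weak$^*$ cluster point of the averages
\[
\frac1r\int_0^rZ_tSZ_t^*\,dt,\qquad r\to\infty .
\]
Conjugation by $Z_t$ preserves $\A_p$ and fixes $T_N$. So $S_0\in\A_p$ and $\|T_N-S_0\|\leq\|T_N-S\|$. Also $S_0$ commutes with every $Z_t=RM_tR^*$, and so $R^*S_0R$ is multiplication by some $\varphi\in L^\infty(\bR)$. This multiplication operator leaves invariant the subspaces
\[
R^*H^2(\bR)=H^2(\bR),\qquad R^*L^2(\bR_+)=e^{ix^2/2}\,\overline{H^2(\bR)},
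\]
the latter being the positive spectral subspace of $R^*QR=Q-P$. Hence $\varphi$ and $\bar\varphi$ both lie in $H^\infty(\bR)$, and $\varphi$ is a constant $\gamma$. The spectrum of $Z_1$ is the unit circle, so the maximum principle gives
\[
\|T_N-S\|\geq\sup_{|w|\leq1}|p_N(w)-\gamma|\geq\tfrac12|p_N(1)-p_N(0)|\geq\tfrac12\log N .
\]
Thus $\dist(T_N,\A_p)\to\infty$ while $\beta_1(T_N)$ remains bounded.
\end{proof}

\subsection{Further directions}
The results above suggest three problems which we have not resolved.

\medskip

Question 1. \emph{Is $\dist(\cdot,\A_p)$ equivalent to $\beta_n$ for some finite $n\geq2$?} Theorem \ref{t:split} does not immediately reduce this to the case $n=1$, since the basis $(c_j)$ can be arbitrarily ill-conditioned.

\medskip

Question 2. \emph{When are two models of infinite multiplicity similar?} One would like a substitute for the diagonal part $B_0$ when $A$ has continuous spectrum.

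\medskip

Question 3. \emph{What is the classification for several degrees of freedom?} There is still a diagonal semigroup, but the pairs arising from different coordinate directions must now satisfy compatibility relations.

\end{document}
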